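\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Norm}{N}

\begin{document}
\title{Rational recurrences, integrality, and height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bell, Nguyen, and Zannier showed that a D-finite power series is rigidly
constrained when its coefficients have small height. We obtain structure
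theorems for solutions of nonlinear rational recurrences of any order.
The first is a converse to the Laurent phenomenon and a nonlinear form of
Pisot's Hadamard quotient theorem: if one Zariski dense solution is
integral, then all the iterates lie in a finitely generated algebra over a
factor of smaller height. This holds if the heights grow moderately, and
also for arbitrary growth if the singularities are confined. We further
show that moderate growth forces singularity confinement over such a
factor, for birational maps in every dimension. The proofs apply Vojta's
inequality, recently established by OpenAI, on large powers of the phase
space.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $K$ be a number field. An arithmetic condition on a single solution of
a recurrence can force algebraic structure on the recurrence. For instance,
Bell, Nguyen, and Zannier \cite{BNZ20} proved that a D-finite series is
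rational if its coefficients have height $o(\log n)$; see also
\cite{BNZ23}. One of the models for their work is the solution of Pisot's
Hadamard quotient conjecture \cite{vdP88}, later strengthened by Corvaja
and Zannier \cite{CZ02}.

\begin{theorem}[Pourchet--van der Poorten]\label{thm:HQ}
Let $(b_n)$ and $(c_n)$ satisfy linear recurrences with constant
coefficients, with $c_n\neq0$ for all $n$. If the quotients $b_n/c_n$ lie
in a finitely generated subring of $K$, then they too satisfy such a
recurrence.
\end{theorem}

Here we allow arbitrary recurrences
$a_{n+r}=\rho(n,a_n,\ldots,a_{n+r-1})$, with $\rho$ a rational function.
Their solutions, and rational expressions in finitely many solutions, are
\emph{dynamical sequences}. This means that $a_n=\varphi(x_n)$, where
$\varphi$ is a rational function on a variety $X$ and $x_n=\Phi^n(x_0)$ is
an orbit of a rational map $\Phi:X\dashrightarrow X$. The coefficients of
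univariate D-finite series are examples. Bell, Hu, and Satriano
\cite{BHS20} extended the logarithmic height gap of \cite{BNZ20} to all
dynamical sequences.

\emph{Throughout the paper, $X$ is an irreducible quasi-projective variety
over $K$ of dimension $d\geq1$, the map $\Phi$ is defined over $K$, and the
orbit of $x_0\in X(K)$ is Zariski dense and avoids the indeterminacy locus
of $\Phi$.} Any well-defined infinite orbit can be brought to this form by
dropping finitely many terms, splitting into residue classes, and taking
closures. We put $L=K(X)$ and $\sigma u=u\circ\Phi$ for $u\in L$. We write
$h$ for the absolute logarithmic Weil height, and also for a height
$h\geq1$ on $X$ coming from a projective embedding.

The multiplicative condition on a dynamical sequence is understood
\cite{BCH21}:

\begin{theorem}[Bell--Chen--Hossain 2021]\label{thm:BCH}
If the terms $\varphi(x_n)$ lie in a finitely generated subgroup of $K^*$,
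then they are the values of a morphism
$\mathbb G_{\rm m}^e\to\mathbb G_{\rm m}$ along an orbit of a self-map of a
torus $\mathbb G_{\rm m}^e$.
\end{theorem}

We replace the group by a ring, as in Theorem~\ref{thm:HQ}, and ask why a
recurrence that involves division should produce only integers. The
standard explanation is the \emph{Laurent phenomenon} \cite{FZ02}. For
example, the Somos recurrence $a_{n+4}a_n=a_{n+3}a_{n+1}+a_{n+2}^2$ with
initial values $1,1,1,1$ gives integers because, as a function of the
initial values, every term lies in $\Z[a_0^{\pm1},\ldots,a_3^{\pm1}]$.

This cannot be the only explanation. The Catalan numbers come from
$$\Phi(s,y)=\Big(s+1,\ \frac{4s+2}{s+2}\,y\Big),$$
and the functions $\sigma^jy$ have poles along infinitely many lines.
However, they all lie in $K(s)[y]$, and along the orbit $s$ has much
smaller height than $y$. This suggests the first part of the following
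definition.

\begin{definition}\label{def:slow}
A \emph{factor} is a field $K\subseteq F\subseteq L$ that is algebraically
closed in $L$ and satisfies $\sigma F\subseteq F$. A factor
$F=K(u_1,\ldots,u_e)$ is \emph{slow} if, for every $\delta>0$, the set of
$n$ with $\sum_ih(u_i(x_n))\leq\delta h(x_n)$ has positive upper Banach
density.

The orbit has \emph{moderate growth} if there are a constant $C$ and
intervals of integers $I_1,I_2,\ldots$ with $|I_\nu|\to\infty$ such that
$$\max_{n\in I_\nu}h(x_n)\leq C\min_{n\in I_\nu}h(x_n).$$
\end{definition}

A factor is the function field of the base $B$ of an invariant fibration
$X\dashrightarrow B$. By Section~\ref{sec:height}, slowness does not depend
on the generators, and it implies $\dim B<\dim X$.

Growth is moderate whenever $h(x_n)$ has the order of magnitude of a
nondecreasing subexponential sequence, such as $n^a(\log n)^b$. It is also
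moderate for the orbit $x_n=(n,a_n,\ldots,a_{n+r-1})$ attached to a
D-finite series, because there $h(x_n)\geq\log n$ and
$h(x_{n+1})-h(x_n)=O(\log n)$.

A \emph{model} is a normal quasi-projective variety with function field
$L$. We identify a prime divisor of a model with its valuation. For a
divisorial valuation $w$, we let $\Phi(w)$ be the normalization of
$w\circ\sigma$. A prime divisor $D$ of a model $V$ is \emph{contracted} if
$\Phi(D)$ is not a prime divisor of $V$. There are finitely many such $D$,
since $\Phi$ is generically \'etale. A contracted divisor is
\emph{confined} if $\Phi^i(D)$ is a prime divisor of $V$ for some $i\geq1$.
Our first main result is:

\begin{theorem}\label{thm:main1}
Let $\varphi\in L$ be defined at every $x_n$, and suppose that the terms
$\varphi(x_n)$ lie in a finitely generated subring of $K$. Assume that at
least one of the following holds.
\begin{itemize}
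\item[(a)] There is a model $V$ on which every contracted divisor $D$ is
confined, or is a pole of some $\sigma^j\varphi$, or is such that for all
large $i$ the valuation $\Phi^i(D)$ has a center on $V$ at which $\Phi$ and
$\varphi$ are regular.
\item[(b)] The orbit has moderate growth.
\end{itemize}
Then there are a slow factor $F$ and a finitely generated $F$-subalgebra of
$L$ that contains $\sigma^j\varphi$ for every $j\geq0$.
\end{theorem}

Condition (b) puts no restriction on the singularities of $\Phi$. Condition
(a) puts none on the growth of the heights. It holds for every
quasi-finite endomorphism of a normal variety, in particular for dominant
endomorphisms of $\bP^d$ and for polynomial automorphisms. When $B$ is a
point, one integral solution makes almost all solutions integral:

\begin{corollary}\label{cor:Laurent}
In Theorem~\ref{thm:main1}, suppose that $K$ is the only slow factor. (This
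is the case if $\Phi$ preserves no nontrivial fibration.) Then all the
$\sigma^j\varphi$ lie in one finitely generated $\Z$-algebra. Consequently,
for every algebraic point $y$ of a dense open subset of $X$, the terms
$(\sigma^n\varphi)(y)$ lie in a finitely generated ring.
\end{corollary}

Under (b) there is a gap theorem for denominators, valid for all rational
functions at once. For a finite set $P$ of finite places of $K$, put
$$\|P\|=\sum_{v\in P}\tau_v,\qquad\tau_v=\frac{\log\Norm v}{[K:\Q]}.$$

\begin{theorem}\label{thm:main2}
Suppose that the orbit has moderate growth along the intervals $I_\nu$.
Then
\begin{equation}\label{eq:F}
F=\Big\{u\in L:\ \sum_{n\in I_\nu}h(u(x_n))
=o\Big(\sum_{n\in I_\nu}h(x_n)\Big)\Big\}
\end{equation}
is a slow factor, where undefined terms are omitted from the sum. There is
a finitely generated $F$-subalgebra $R$ of $L$ such that, for every
$u\in L\setminus R$,
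$$\big\|\{v\text{ finite}:\ |u(x_n)|_v>1\}\big\|\gg h(x_n)$$
for all $n$ in a set of positive upper Banach density.
\end{theorem}

Since $h(u(x_n))\ll h(x_n)$, this is the largest possible order of
magnitude, and it is reached even though each prime is counted once.

Our last result relates two tests for the integrability of a recurrence.
One is singularity confinement \cite{GRP91} and the other is slow growth of
heights \cite{Hal05}. Heights were used to derive confinement for
particular second-order equations in \cite{AH15}. For birational maps of
surfaces, the analogous statements with degrees in place of heights are
known \cite{DF01,Mas18}. In any dimension we have:

\begin{theorem}\label{thm:main3}
Suppose that $\Phi$ is birational and that the orbit has moderate growth.
Let $B$ be a projective variety with function field \eqref{eq:F}. Then
there is a smooth model $X'$, with a morphism $X'\to B$, such that $\Phi$
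permutes the prime divisors of $X'$ that dominate $B$. In particular, if
$F=K$ then $\Phi$ is an automorphism of $X'$ in codimension one.
\end{theorem}

All of these results rest on the proof of Vojta's conjecture released by
OpenAI in December 2026, as a preprint with a Lean formalization
\cite{OAI26a,OAI26b}. We take that work as given and use it only through
Theorem~\ref{thm:Jacobian}. We expect Theorem~\ref{thm:main1} to hold
without (a) or (b), but we have not proved this. The missing case is that
of non-moderate growth together with an unconfined divisor whose images
keep returning to the singularities.

The main difficulty is that the relevant primes do not form a negligible
set. The primes dividing $\binom{2n}{n}$, for instance, have size
comparable to its height, and Vojta's inequality on $X$ then says nothing.
What saves us is that such primes are shared by many points of the orbit.
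We therefore apply the inequality on $X^m$, at points
$(x_{n+j_1},\ldots,x_{n+j_m})$. There the heights are added $m$ times while
the primes are counted once.

The use of Vojta's conjecture to bound common divisors is due to Silverman
\cite{Sil05}, and was carried over to orbits of morphisms by Matsuzawa
\cite{Mat20}. Passing to large powers recalls Caporaso, Harris, and Mazur
\cite{CHM97}. Producing a fibration from logarithmic forms goes back to
Darboux and Jouanolou \cite{Jou78}.

Section~\ref{sec:height} collects the height inequalities that we need.
Section~\ref{sec:proof1} proves Theorem~\ref{thm:main1} and
Corollary~\ref{cor:Laurent}. The last two sections derive
Theorems~\ref{thm:main2} and~\ref{thm:main3} from the same arguments.

\section{Height}\label{sec:height}
We normalize absolute values as in \cite[Chapter~1]{BG06}. Thus
$h(\alpha)=\sum_v\log^+|\alpha|_v$, and
$\log|\alpha|_v=-\tau_v\ord_v\alpha$ at a finite place. Let $T$ be a finite
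family of rational functions and $y$ a $K$-point at which they are defined
and nonzero. We write $\supp(T,y)$ for the set of finite places at which
some $u(y)$, $u\in T$, is not a unit.

Since $X$ has a dense set of $K$-points, $K$ is algebraically closed in $L$
and every power of $X$ is irreducible. The following facts are standard.

\begin{proposition}\label{prop:height}
\begin{itemize}
\item[(a)] If $g$ is a morphism from an open subset of $X$ to a projective
space, then $h(g(y))\ll h(y)$ on that subset.
\item[(b)] If $u,u_1,\ldots,u_s\in L$ and $u$ is algebraic over
$K(u_1,\ldots,u_s)$, then $h(u(y))\ll1+\sum_ih(u_i(y))$ outside a proper
closed subset of $X$.
\end{itemize}
\end{proposition}

Our Diophantine input is the following form of Vojta's inequality. We write
$\dlog f=df/f$.

\begin{theorem}[Arithmetic Jacobian theorem \cite{OAI26a,OAI26b}]
\label{thm:Jacobian}
Let $Y$ be a geometrically irreducible quasi-projective variety over $K$ of
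dimension $s\geq1$, and let $\omega\neq0$ be a rational $s$-form on $Y$.
Let $f_a=(f_{a1},\ldots,f_{as})$ be finitely many tuples in $K(Y)^*$ with
$$\dlog f_{a1}\wedge\dots\wedge\dlog f_{as}=J_a\omega,\qquad J_a\neq0.$$
Put $r_{a,v}(y)=\tau_v$ if $v\in\supp(f_a,y)$, and $r_{a,v}(y)=0$ at all
other places. For every $\epsilon>0$, all $y\in Y(K)$ outside a proper
closed subset satisfy
\begin{equation}\label{eq:Jacobian}
\sum_v\max_a\big(\log|J_a(y)|_v-r_{a,v}(y)\big)\leq\epsilon h(y).
\end{equation}
\end{theorem}

We follow the statement recorded in \cite[Section~2.1]{Bac26}, which is
phrased for saturated models. The form above results on applying it to an
ultrapower of $K$ along a generic sequence of counterexamples. Here and
below, additive constants are absorbed by means of Northcott's theorem.

The inequality also follows from the usual truncated inequality
$$h_{K_Y+D}(y)\leq N^{(1)}(D,y)+\epsilon h(y)+O(1).$$
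To see this, pass to a smooth projective model on which the $f_{aj}$ are
morphisms to $\bP^1$, with zeros and poles on a normal crossings divisor
$D$. Each $J_a\omega$ is a global section of $K_Y+D$. If $y$ meets $D$
modulo $v$ and $v\notin\supp(f_a,y)$, this section vanishes at the
reduction of $y$. So the left side of \eqref{eq:Jacobian} is at most
$h_{K_Y+D}(y)-N^{(1)}(D,y)+O(1)$.

By a \emph{chart} we mean a dense affine open subset
$U=\Spec(\cA\otimes K)$ of $X$, where $\cA$ is a smooth algebra over a ring
of $S$-integers $\cO_S$, with units $t_1,\ldots,t_d\in\cA^*$ such that the
$\dlog t_i$ form a basis of $\Omega_{\cA/\cO_S}$. Every dense open subset
of $X$ contains a chart.

Fix a chart and let $y\in U(K)$. A finite place $v$ is \emph{good} for $y$
if $v\notin S$ and $|a(y)|_v\leq1$ for all $a\in\cA$. Other finite places
are \emph{bad}. Since $\cA$ is finitely generated, the bad places have size
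$O(h(y))$. For a closed subset $Z\subseteq U$ with ideal
$\mathfrak a_Z\subseteq\cA$, put
\begin{align*}
P(Z,y)&=\{v\text{ good}:\ |a(y)|_v<1\text{ for all }a\in\mathfrak a_Z\},\\
Q(Z,y)&=P(Z,y)\cup\{v\text{ bad}\}.
\end{align*}
Then $P(Z\cup Z',y)=P(Z,y)\cup P(Z',y)$. If $\mathfrak a_Z$ is replaced by
another ideal that cuts out $Z$ in $U$, then $P(Z,y)$ changes only within a
finite set of places independent of $y$.

For a divisorial valuation $w$ and a finite set $T\subset L^*$, put
$$P(w,T,y)=\{v\text{ finite}:\ \operatorname{sign}\ord_vu(y)
=\operatorname{sign}w(u)\text{ for all }u\in T\},$$
with signs in $\{-1,0,1\}$. We always require $w(u)\neq0$ for some
$u\in T$, so that $\|P(w,T,y)\|\ll h(y)$.

\begin{lemma}\label{lem:local}
The following inclusions hold for $y$ outside a proper closed subset, up to
a finite set of places independent of $y$.
\begin{itemize}
\item[(a)] If $g\in L^*$ and $Y$ is the support of its divisor on $U$, then
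$\supp(g,y)\subseteq Q(Y,y)$.
\item[(b)] For a prime divisor $D$ of $U$ and a finite set $T$, there is a
closed subset $Z\subsetneq D$ with
$P(D,y)\subseteq P(Z,y)\cup P(D,T,y)$.
\end{itemize}
\end{lemma}
\begin{proof}
The ideal $\{a\in\cA:\ ag,\,a/g\in\cA\}$ cuts out $Y$. If $v$ is good and
some element of this ideal has unit value at $y$, then $g(y)$ is a unit.
This gives (a).

For (b), choose $\pi\in\cA$ with $\ord_D\pi=1$. Write each $u\in T$ as
$\pi^{\ord_Du}a_u/b_u$, where $a_u,b_u\in\cA$ do not vanish on $D$. Let $Z$
be the zero set of $\prod_ua_ub_u$ in $D$. At a place of
$P(D,y)\setminus P(Z,y)$, the numbers $a_u(y)$ and $b_u(y)$ are units and
$\ord_v\pi(y)>0$.
\end{proof}

In the next result, it is essential that the constant does not depend on
$Z$.

\begin{proposition}\label{prop:codim2}
For each chart $U$ there is a constant $C_0$ with the following property.
If $Z\subset U$ is closed of codimension at least $2$, then
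$\|Q(Z,y)\|\leq C_0h(y)$ for all $y$ outside a proper closed subset.
\end{proposition}
\begin{proof}
Let $\omega=\dlog t_1\wedge\dots\wedge\dlog t_d$. At the generic point of a
component of $Z$, choose $f,g\in\cA$ that belong to a regular system of
parameters. For a suitable choice of $d-2$ of the $t_i$, we have
$$df\wedge dg\wedge\dlog t_{i_3}\wedge\dots\wedge\dlog t_{i_d}
=\Delta\,\omega,$$
where $\Delta\in\cA$ does not vanish at that point. By Noetherian
induction, finitely many sets $\{f_a=g_a=0,\ \Delta_a\neq0\}$ of this kind
cover $Z$. By constructibility, they also cover the closure of $Z$ in
$\Spec\cA$ over all but finitely many places.

Apply Theorem~\ref{thm:Jacobian} with $\epsilon=1$ to the tuple
$(t_1,\ldots,t_d)$, which has $J=1$, and to the tuples
$(f_a,g_a,t_{i_3},\ldots,t_{i_d})$, which have $J_a=\Delta_a/(f_ag_a)$.
The first tuple shows that the summand in \eqref{eq:Jacobian} is at least
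$-\tau_v$ at the bad places and at least $0$ elsewhere. If $v\in P(Z,y)$ is
outside a fixed finite set, then $\log|J_a(y)|_v\geq2\tau_v$ for some $a$,
so the summand is at least $\tau_v$. Hence
$$\|P(Z,y)\|\leq\|\{v\text{ bad}\}\|+h(y)+O(1).$$
Only the term $O(1)$ and the exceptional set depend on $Z$.
\end{proof}

The case $m=1$ of the following estimate is essentially
\cite[Lemma~2.2]{Bac26}.

\begin{proposition}\label{prop:powers}
Let $g_1,\ldots,g_s\in L^*$ be algebraically independent over $K$. Suppose
that $z\in L^*$ satisfies $\dlog z=\sum_ic_i\dlog g_i$ with $c_i\in L$. Let
$c$ be one of the $c_i$, and put $T=\{g_1,\ldots,g_s,z\}$. For all $m\geq1$
and $\epsilon>0$,
$$\sum_{k=1}^mh(c(y_k))\leq\Big\|\bigcup_{k=1}^m\supp(T,y_k)\Big\|
+\epsilon\sum_{k=1}^mh(y_k)$$
for all $K$-points $(y_1,\ldots,y_m)$ outside a proper closed subset of
$X^m$.
\end{proposition}
\begin{proof}
We may assume that $c=c_1\neq0$. The field $K(T)$ has transcendence degree
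$s$ and contains $c$. Let $Y$ be a variety with this function field.

For each subset $a\subseteq\{1,\ldots,m\}$, form a tuple of $ms$ functions
on $Y^m$ as follows. On the $k$-th factor take $(z,g_2,\ldots,g_s)$ if
$k\in a$, and $(g_1,\ldots,g_s)$ otherwise. Let $\omega$ be the form given
by $a=\emptyset$. Then $J_a=\prod_{k\in a}c(y_k)$, so
$$\max_a\log|J_a|_v=\sum_k\log^+|c(y_k)|_v.$$
Every $r_{a,v}$ is at most $\tau_v$, and it vanishes unless
$v\in\bigcup_k\supp(T,y_k)$. Apply Theorem~\ref{thm:Jacobian} on $Y^m$ and
pull back to $X^m$, using Proposition~\ref{prop:height}(a).
\end{proof}

We now return to the orbit and put $H(n)=h(x_n)$. The points $x_n$ are
distinct, so $H(n)\to\infty$. By Proposition~\ref{prop:height}(a), there is
$C_1\geq1$ with
\begin{equation}\label{eq:step}
H(n+1)\leq C_1H(n)\quad\text{for all }n.
\end{equation}
The phrase \emph{for almost all $n$} will mean outside a set of Banach
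density zero.

\begin{lemma}\label{lem:generic}
\begin{itemize}
\item[(a)] If $Y\subsetneq X$ is closed, then $x_n\notin Y$ for almost all
$n$.
\item[(b)] If $Y\subsetneq X^m$ is closed, there are $j_1,\ldots,j_m\geq1$
such that $(x_{n+j_1},\ldots,x_{n+j_m})\notin Y$ for almost all $n$.
\end{itemize}
\end{lemma}
\begin{proof}
By \cite[Corollary~1.5]{BGT15}, the set of $n$ with $x_n\in Y$ is the union
of finitely many arithmetic progressions and a set of Banach density zero.
If it contained an infinite progression, a tail of the orbit would lie in
finitely many images of $Y$. This contradicts density, and (a) follows.

The set $\{x_j:\ j\geq1\}^m$ is dense in $X^m$, so we can choose
$(x_{j_1},\ldots,x_{j_m})\notin Y$. The map
$(\Phi^{j_1},\ldots,\Phi^{j_m})$ is defined on an open set containing the
orbit. The preimage of $Y$ is closed in this open set and misses $x_0$.
Now apply (a).
\end{proof}

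In particular, if $u\in L^*$ then $u(x_n)$ is defined and nonzero for
almost all $n$, and $(\sigma^ju)(x_n)=u(x_{n+j})$ for almost all $n$.

\section{Proofs of Theorem~\ref{thm:main1} and
Corollary~\ref{cor:Laurent}}\label{sec:proof1}
The proof has two stages. We first attach a factor to any $\sigma$-stable
group of functions, and bound the heights on this factor in terms of the
primes that divide the values of the group. We then take a group of
functions whose zeros and poles contribute no primes of their own.
Conditions (a) and (b) are two ways of ensuring that this group is large.

\subsection{Groups of rational functions}
Let $\Gamma\subseteq L^*$ be a subgroup with $\sigma\Gamma\subseteq\Gamma$.
Choose $g_1,\ldots,g_s\in\Gamma$ such that the $\dlog g_i$ form a basis of
the $L$-span of $\dlog\Gamma$ in $\Omega_{L/K}$. For $z\in\Gamma$, write
\begin{equation}\label{eq:coordinates}
\dlog z=\sum_{i=1}^sc_i(z)\dlog g_i.
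\end{equation}
Let $E_\Gamma$ be the algebraic closure in $L$ of the field generated over
$K$ by all the $c_i(z)$. For a field $K\subseteq E\subseteq L$, we call a
valuation \emph{$E$-horizontal} if it vanishes on $E^*$.

\begin{lemma}\label{lem:factor}
The field $E_\Gamma$ is a factor. On any model, only finitely many
$E_\Gamma$-horizontal prime divisors occur as a zero or pole of an element
of $\Gamma$.
\end{lemma}
\begin{proof}
The $\sigma g_i$ are algebraically independent elements of $\Gamma$, so the
$\dlog\sigma g_i$ form a second basis. The transition matrix has entries in
$E_\Gamma$. Hence the coordinates of $\dlog\sigma z$ in the second basis
lie in $E_\Gamma$. These coordinates are the $\sigma c_i(z)$, so
$\sigma E_\Gamma\subseteq E_\Gamma$.

Let $D$ be a horizontal prime divisor that is not a zero or pole of any
$g_i$. The right side of \eqref{eq:coordinates} is regular along $D$, while
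the left side has residue $\ord_Dz$. Thus $\ord_Dz=0$.
\end{proof}

\begin{proposition}\label{prop:amplify}
Write $E_\Gamma=K(u_1,\ldots,u_e)$, and put
$H_\Gamma(n)=\sum_ih(u_i(x_n))$. There is a constant $C_\Gamma$ with the
following property. For all $m\geq1$ and $\epsilon>0$, there are
$j_1,\ldots,j_m\geq1$ and a finite set $T\subset\Gamma$ such that, for
almost all $n$,
\begin{equation}\label{eq:amplify}
\sum_{k=1}^mH_\Gamma(n+j_k)\leq C_\Gamma\|\supp(T,x_n)\|
+\epsilon\sum_{k=1}^mH(n+j_k).
\end{equation}
\end{proposition}
\begin{proof}
The $u_i$ are algebraic over a field generated by finitely many of the
$c_i(z)$. Let $T_0$ consist of the $g_i$ and the elements $z$ involved. By
Proposition~\ref{prop:height}(b), $\sum_ih(u_i(y))$ is bounded, outside a
proper closed subset, by a constant times $1+\sum h(c_i(z)(y))$. These
choices do not depend on $m$ or $\epsilon$.

Apply Proposition~\ref{prop:powers} to each of these coordinates, with a
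sufficiently small multiple of $\epsilon$. Choose the $j_k$ by applying
Lemma~\ref{lem:generic}(b) to the union of the exceptional sets, and put
$T=\bigcup_k\sigma^{j_k}T_0$. The remaining term $O(m)$ is absorbed because
$H(n)\to\infty$.
\end{proof}

\begin{lemma}\label{lem:corank}
Let $V$ be a model and $\cW$ a set of divisorial valuations with
$\Phi(\cW)\subseteq\cW$. Let $\cD$ be the set of prime divisors of $V$ that
are not in $\cW$, and put
$$\Gamma=\{g\in L^*:\ w(g)=0\text{ for all }w\in\cW\}.$$
Suppose that, with finitely many exceptions, each $w\in\cW$ either is a
prime divisor of $V$ or has a center on $V$ that lies on no member of
$\cD$. Then $\sigma\Gamma\subseteq\Gamma$, and only finitely many members
of $\cD$ are $E_\Gamma$-horizontal.
\end{lemma}
\begin{proof}
The first assertion is clear. Let $\Gamma'\supseteq\Gamma$ be the group of
functions whose divisor on $V$ is supported on $\cD$. By normality, such a
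function is a unit at every point that lies on no member of $\cD$. So
$\Gamma$ is cut out in $\Gamma'$ by finitely many valuations.

The class group of $V$ is a quotient of the Picard group of a smooth
projective model. It is therefore finitely generated, by the Mordell--Weil
and N\'eron--Severi theorems. Hence the quotient of the free abelian group
on $\cD$ by the divisors of $\Gamma$ has finite rank. It follows that all
but finitely many members of $\cD$ occur in the divisor of an element of
$\Gamma$. Now apply Lemma~\ref{lem:factor}.
\end{proof}

\begin{lemma}\label{lem:algebra}
Let $E$ be a factor, and let $U=\Spec A$ be a chart such that $A$ contains
generators of $E$. The $E$-algebra generated by $A$ consists of the
$u\in L$ that have no pole along an $E$-horizontal prime divisor of $U$.
\end{lemma}
\begin{proof}
This algebra is the localization of $A$ at the nonzero elements of
$A\cap E$. It is normal and Noetherian, and its primes of height one are
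the horizontal prime divisors.
\end{proof}

Call a prime divisor \emph{polar} if it is a pole of some
$\sigma^j\varphi$. A chart can be shrunk so as to avoid finitely many
divisors. So, by Lemma~\ref{lem:algebra}, Theorem~\ref{thm:main1} will
follow once we find a slow factor for which only finitely many polar
divisors of some model are horizontal. We may assume that $\varphi\neq0$.
By hypothesis there is a finite set $S_0$ of places, outside which every
$\varphi(x_n)$ is integral. Hence, if $D$ is a pole of $\sigma^j\varphi$,
then
\begin{equation}\label{eq:polar}
P(D,\{\sigma^j\varphi\},x_n)\subseteq S_0\quad\text{for almost all }n.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main1} under condition (a)}
Let $\cW$ consist of the valuations $\Phi^i(D)$, where $i\geq0$ and $D$ is
a non-polar prime divisor of $V$. These valuations are nonnegative on every
$\sigma^j\varphi$. So the set $\cD$ of Lemma~\ref{lem:corank} is exactly
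the set of polar divisors of $V$.

We check the hypothesis of that lemma. A member of $\cW$ that is not a
prime divisor of $V$ has the form $\Phi^i(D)$, where $D$ is contracted and
non-polar and none of $\Phi(D),\ldots,\Phi^i(D)$ is a prime divisor of $V$.
There are finitely many such $D$. A confined $D$ accounts for finitely many
valuations. For any other $D$ and all large $i$, condition (a) gives a
center $\xi_i$ of $\Phi^i(D)$ at which $\Phi$ and $\varphi$ are regular,
and then $\Phi(\xi_i)=\xi_{i+1}$. Every $\sigma^j\varphi$ is therefore
regular at $\xi_i$, so $\xi_i$ lies on no polar divisor.

Thus Lemma~\ref{lem:corank} applies, and it remains to show that
$E_\Gamma$ is slow. Take a chart $U$ that is also an open subset of $V$.
Let $T\subset\Gamma$ be finite. All zeros and poles on $U$ of elements of
$T$ are polar divisors. By Lemma~\ref{lem:local} and \eqref{eq:polar},
there is a closed subset $Z$ of codimension at least $2$ such that, for
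almost all $n$, the set $\supp(T,x_n)$ lies in the union of $Q(Z,x_n)$ and
a fixed finite set. Proposition~\ref{prop:codim2} gives
\begin{equation}\label{eq:support a}
\|\supp(T,x_n)\|\leq(C_0+1)H(n)\quad\text{for almost all }n,
\end{equation}
with $C_0$ independent of $T$.

Suppose that $E_\Gamma$ is not slow. Then there is $\delta>0$ with
$H_\Gamma(n)\geq\delta H(n)$ for almost all $n$. Apply
Proposition~\ref{prop:amplify} with $\epsilon=\delta/2$ and
$m\geq4C_\Gamma(C_0+1)/\delta$. Together with \eqref{eq:support a}, it
shows that
\begin{equation}\label{eq:descent}
\min_{1\leq k\leq m}H(n+j_k)\leq\tfrac12H(n)
\end{equation}
for almost all $n$.

Put $n_0=0$. If \eqref{eq:descent} holds at $n_i$, let $n_{i+1}=n_i+j_k$
for a minimizing $k$. Otherwise let $n_{i+1}=n_i+1$. The $n_i$ increase
strictly and $n_i=O(i)$, so only $o(i)$ of the first $i$ steps are of the
second kind. By \eqref{eq:step},
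$$H(n_i)\leq2^{-i+o(i)}C_1^{o(i)}H(0)\longrightarrow0.$$
This contradicts $H\geq1$.\qed

\subsection{Proof of Theorem~\ref{thm:main1} under condition (b)}
\label{subsec:moderate}
Fix the intervals $I_\nu$ and put $H_\nu=\max_{n\in I_\nu}H(n)$. Nothing in
this subsection involves $\varphi$ until its last paragraph.

Let $s$ be a sequence that satisfies $0\leq s(n)\ll H(n)$ for almost all
$n$. Redefine it to be $0$ at the remaining $n$, and put
$$M(s)=\limsup_{\nu\to\infty}\frac1{|I_\nu|H_\nu}\sum_{n\in I_\nu}s(n).$$
The functional $M$ is monotone and subadditive, and it ignores sets of
Banach density zero. We have $M(1)=0$ and $0<M(H)\leq1$. By
\eqref{eq:step}, a fixed shift of $s$ changes the sum over $I_\nu$ by
$O(H_\nu)$. Therefore
\begin{equation}\label{eq:shift}
M\Big(n\mapsto\sum_{k=1}^ms(n+j_k)\Big)=mM(s)
\quad\text{for all }j_1,\ldots,j_m\geq0.
\end{equation}

The set $F$ in \eqref{eq:F} consists of the $u\in L$ with
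$M(h(u(x_n)))=0$. By Proposition~\ref{prop:height}(b), it is a field that
is algebraically closed in $L$. By \eqref{eq:shift}, $u\in F$ if and only
if $\sigma u\in F$. For generators $u_i$ of $F$ and any $\delta>0$, the
proportion of $n\in I_\nu$ with $\sum_ih(u_i(x_n))\leq\delta H(n)$ tends to
$1$. So $F$ is a slow factor.

Define the \emph{weight} of a divisorial valuation $w$ by
$$\lambda(w)=\inf_TM\big(\|P(w,T,x_n)\|\big).$$
It does not refer to any model. For almost all $n$ we have
\begin{equation}\label{eq:transport}
P(w,\sigma^iT,x_n)=P(\Phi^i(w),T,x_{n+i}).
\end{equation}
This holds for $i\geq0$, and for all $i\in\Z$ if $\Phi$ is birational. In
particular $\lambda(\Phi(w))\geq\lambda(w)$.

\begin{lemma}\label{lem:confine}
Let $U$ be a chart and suppose that $\lambda(w)>0$. Then only finitely many
elements of $\{\Phi^i(w):\ i\geq0\}$ are not prime divisors of $U$. If
$\Phi$ is birational, the same holds for $\{\Phi^i(w):\ i\in\Z\}$.
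\end{lemma}
\begin{proof}
Let $w_k=\Phi^{i_k}(w)$, for $1\leq k\leq m$, be distinct valuations that
are not prime divisors of $U$. We build a finite set $T\subset L^*$ as
follows.
\begin{itemize}
\item For each pair $k\neq l$, include a function on which $w_k$ and $w_l$
have different signs.
\item If $w_k$ is negative on an element of $\cA$, include that element.
\item Otherwise $w_k$ has a center on $U$, whose closure $Z_k$ has
codimension at least $2$. Include nonzero generators of
$\mathfrak a_{Z_k}$.
\end{itemize}
Let $Z$ be the union of the $Z_k$. The sets $P(w_k,T,y)$ are then pairwise
disjoint subsets of $Q(Z,y)$.

Put $T'=\bigcup_k\sigma^{i_k}T$ and $i=\max(0,i_1,\ldots,i_m)$. By
\eqref{eq:transport}, we have
$P(w,T',x_{n+i-i_k})\subseteq P(w_k,T,x_{n+i})$ for almost all $n$. So
Proposition~\ref{prop:codim2} gives
$$\sum_{k=1}^m\|P(w,T',x_{n+i-i_k})\|\leq C_0H(n+i)$$
for almost all $n$. Applying $M$ and \eqref{eq:shift}, we get
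$m\lambda(w)\leq C_0$.
\end{proof}

\begin{proposition}\label{prop:weight}
On any chart $U$, all but finitely many $F$-horizontal prime divisors have
positive weight.
\end{proposition}
\begin{proof}
Let $\cW$ be the union of the forward orbits of the prime divisors of $U$
that have positive weight. All members of $\cW$ have positive weight. So
the set $\cD$ of Lemma~\ref{lem:corank} consists of the prime divisors of
weight zero. A member of $\cW$ that is not a prime divisor of $U$ lies in
the forward orbit of one of the finitely many contracted divisors in $\cW$.
By Lemma~\ref{lem:confine}, there are finitely many such members. Hence
Lemma~\ref{lem:corank} applies, and it suffices to show that
$E_\Gamma\subseteq F$.

Let $T\subset\Gamma$ be finite, and let $D_1,\ldots,D_l$ be the zeros and
poles on $U$ of its elements. They have weight zero. Given $\eta>0$, we can
therefore choose finite sets $T_i$ with
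$\sum_iM(\|P(D_i,T_i,x_n)\|)<\eta$. By Lemma~\ref{lem:local}, there is a
closed subset $Z$ of codimension at least $2$ such that
$$\supp(T,x_n)\subseteq Q(Z,x_n)\cup\bigcup_{i=1}^lP(D_i,T_i,x_n)$$
for almost all $n$, up to a fixed finite set. Apply
Proposition~\ref{prop:codim2} and let $\eta\to0$. This gives
$$M(\|\supp(T,x_n)\|)\leq C_0\quad\text{for every finite }T\subset\Gamma.$$

Now apply $M$ to \eqref{eq:amplify}. By \eqref{eq:shift},
$$mM(H_\Gamma)\leq C_\Gamma C_0+\epsilon m.$$
Since $m$ and $\epsilon$ are arbitrary, $M(H_\Gamma)=0$. That is,
$E_\Gamma\subseteq F$.
\end{proof}

By \eqref{eq:polar}, every polar divisor has weight zero.
Proposition~\ref{prop:weight} shows that only finitely many polar divisors
of $U$ are $F$-horizontal. This completes the proof of
Theorem~\ref{thm:main1}.\qed

\subsection{Proof of Corollary~\ref{cor:Laurent}}
By Theorem~\ref{thm:main1}, there is a chart such that $\cA\otimes K$
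contains every $\sigma^j\varphi$. After enlarging $S$, we may assume the
following:
\begin{itemize}
\item $\varphi\in\cA$, and the fibers of $\Spec\cA$ over $\cO_S$ are
integral;
\item for some $b\in\cA$ that vanishes on no fiber, $\Phi$ extends to an
\'etale morphism $\Spec\cA[1/b]\to\Spec\cA$.
\end{itemize}
This morphism fixes the generic point of each fiber. So $\sigma$ maps the
local ring at that point into itself, and no $\sigma^j\varphi$ has a pole
along a fiber. Since $\cA$ is normal, every $\sigma^j\varphi$ lies in
$\cA$, which is finitely generated over $\Z$. The last assertion follows by
evaluating $\cA$ at an algebraic point of $U$.\qed

\section{Proof of Theorem~\ref{thm:main2}}
We saw in Section~\ref{subsec:moderate} that $F$ is a slow factor. By
Proposition~\ref{prop:weight}, we can choose a chart $U=\Spec A$ such that
$A$ contains generators of $F$ and every $F$-horizontal prime divisor of
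$U$ has positive weight. Let $R$ be the $F$-algebra generated by $A$.

Let $u\in L\setminus R$. By Lemma~\ref{lem:algebra}, $u$ has a pole along a
horizontal prime divisor $D$ of $U$. The set $P(D,\{u\},x_n)$ consists of
the finite places with $|u(x_n)|_v>1$. Let $s(n)$ be its size. Then
$M(s)\geq\lambda(D)>0$, while $s(n)\ll H(n)$. So, for infinitely many
$\nu$, a fixed positive proportion of the $n\in I_\nu$ satisfy
$$s(n)\geq\tfrac12\lambda(D)H_\nu\geq\tfrac12\lambda(D)h(x_n).$$
These $n$ form a set of positive upper Banach density.\qed

\section{Proof of Theorem~\ref{thm:main3}}
We use the action of $\Phi$ on divisorial valuations, following Cantat and
de Cornulier \cite{CC19}. Since $\Phi$ is birational and $\sigma F=F$, it
permutes the $F$-horizontal divisorial valuations. Take $U$ as in the
previous section. Let $\cP$ be the set of its horizontal prime divisors,
and put $\cP'=\bigcup_{i\in\Z}\Phi^i(\cP)$.

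We claim that $\cP'\setminus\cP$ is finite. Every member of $\cP$ has
positive weight. So, by Lemma~\ref{lem:confine}, each orbit in $\cP'$ has
only finitely many elements outside $\cP$. An orbit that has such an
element is either periodic or has its distant past in $\cP$. In both cases
it contains a contracted divisor of $U$. There are finitely many contracted
divisors, and the claim follows.

By blowing up a normal compactification of $U$, we obtain a smooth
projective model $V$ on which every member of $\cP'$ is a prime divisor and
for which $V\to B$ is a morphism. All but finitely many prime divisors of
$V$ are prime divisors of $U$. Hence only finitely many horizontal prime
divisors of $V$ lie outside $\cP'$. Let $X'$ be their complement in $V$.
The prime divisors of $X'$ that dominate $B$ are exactly the members of
$\cP'$, and $\Phi$ permutes them.\qed

\end{document}
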